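\documentclass[10pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\wh}{\widehat}

\title[Branching processes that remain branching under time reversal]{Branching processes that remain branching when seen from their extinction time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a general Crump--Mode--Jagers (CMJ) branching process, with an arbitrary joint law for the lifetime and the ages at childbearing, and we run it backward from its extinction time. D\'avila Felipe and Lambert proved that its law is unchanged when births occur singly and at constant rate, that is, for splitting trees. We prove a strong converse. As soon as lifetimes can be arbitrarily short, splitting trees are the only populations whose reversed sequence of births and deaths is that of a CMJ process, whatever life law is allowed for the latter. No density, moment or independence assumption is made on individual lives. The condition on lifetimes is optimal: for every lifetime law bounded away from $0$ we construct other reversible CMJ processes. As corollaries, we characterize reversibility for CMJ processes with immigration and for Bellman--Harris processes with arbitrarily short lives, and we show that a stationary linear Hawkes process is reversible if and only if its kernel is rectangular.
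\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A branching process comes with a direction of time, since distinct individuals have independent futures but share their past. Nevertheless some branching processes look the same when read backward. The main examples with general lifetimes come from the coding of \emph{splitting trees} by spectrally positive L\'evy processes \cite{GK97,Lam10}. By decomposing the excursions of these L\'evy processes at their supremum, D\'avila Felipe and Lambert \cite{DFL16} proved that the population size of a (sub)critical splitting tree is invariant under time reversal from its extinction time. Splitting trees form a very small part of the class of general branching processes. We ask here how far in that class the symmetry extends.

\medskip

A \emph{life} is a pair $(V,\xi)$, where $V\in(0,\infty)$ is the lifetime and $\xi$ is a finite point measure on $(0,V)$ listing the ages at childbearing. Multiple births are allowed. A \emph{life law} $P$ is any probability measure on lives. One ancestor is born at time $0$, and all individuals, the ancestor included, lead independent lives with law $P$. The number $Z_t$ of individuals alive at time $t$ is the \emph{Crump--Mode--Jagers} (CMJ) process \cite{Jag75}. We always assume that the family is a.s. finite. This covers supercritical processes conditioned to have a finite family, which are again CMJ processes. If $T$ is the extinction time, the reversed process is
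\[
\overleftarrow Z_t:=Z_{(T-t)-},\qquad 0\le t<T .
\]
The family is a splitting tree when, given $V$, $\xi$ is a Poisson process with constant rate $b$ on $(0,V)$.

We adopt two conventions. First, in models where a mother may leave children at the instant of her death, she is identified with one of these children. This changes neither $Z$ nor the independence of lives, and brings Bellman--Harris and Sevastyanov processes into the above setting. Second, if one individual happens to be born exactly when another dies, both events are kept. In other words, we identify a path with its \emph{record}, the two unlabelled lists of birth times and of death times, and time reversal exchanges the two lists. The record does not say who is the mother of whom, or which death goes with which birth. If $V$ has no atom and $\xi$ has no fixed atom, these coincidences do not occur and the record is just the list of jumps of $Z$.

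Our only hypothesis is that lives can be short:
\begin{equation}\label{S}
P(V<\varepsilon)>0\qquad\text{for every }\varepsilon>0. \tag{S}
\end{equation}

\begin{theo}\label{th:main}
Under \eqref{S}, the following statements are equivalent.
\begin{enumerate}
\item[(i)] $\overleftarrow Z$ is distributed as a CMJ process, with some life law $\wh P$.
\item[(ii)] $\overleftarrow Z$ is distributed as $Z$.
\item[(iii)] There is $b\ge0$ such that, given $V$, $\xi$ is a Poisson process with rate $b$ on $(0,V)$.
\end{enumerate}
\end{theo}

The implication (iii)$\Rightarrow$(ii) is due to \cite{DFL16}. The new statement is (i)$\Rightarrow$(iii). Any dependence of fertility on age, on the lifetime or on earlier births, and any possibility of twins, takes the reversed process out of the CMJ class altogether. Thus the populations that could be treated through a L\'evy contour process are all the reversible ones.

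Without \eqref{S} the picture is different, and new reversible branching processes appear. In these, the time between the last birth of an individual and her death is not exponential.

\begin{theo}\label{th:examples}
Let $v_0\ge0$, $b\ge0$, and let $h\ge0$ be a bounded Borel function on $(0,\infty)$ equal to $b$ on $[v_0,\infty)$. Let $V\ge v_0$ be a lifetime. Independently, let $Y_1\le Y_2\le\cdots\le\infty$ be such that $Y_1$ has hazard rate $h$ and the later increments are independent exponential variables with rate $b$. Put
\[
\xi=\sum_{i:\,Y_i<V}\delta_{V-Y_i},
\]
and assume that the family is a.s. finite. Then $\overleftarrow Z$ is distributed as $Z$. Moreover the set of birth times, read backward from the last birth, has the same law as the set of birth times.
\end{theo}

Splitting trees correspond to $v_0=0$. If $v_0>0$, the choice $b=0$, $h=\mathbf 1_{(0,v_0)}$ gives a finite family which is not a splitting tree. Hence the conclusion of Theorem~\ref{th:main} fails for \emph{every} lifetime law that violates \eqref{S}. We do not classify the reversible processes for these lifetime laws, and that question remains open.

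\medskip

We give three consequences. The first concerns populations in equilibrium.

\begin{cor}\label{cor:imm}
Let $P$ be subcritical, with finite mean lifetime, and satisfy \eqref{S}. Let independent families be founded at the points of a homogeneous Poisson process on $\R$. The time reversal of this population is a CMJ population with Poisson immigration if and only if (iii) holds, and then the population is reversible. Otherwise the laws of its record and of the reversed record are mutually singular.
\end{cor}

\begin{cor}\label{cor:BH}
Consider a (sub)critical Bellman--Harris process in which two or more children are possible, and whose lifetime law has no atom and charges every interval $(0,\varepsilon)$. It is invariant under time reversal from its extinction time if and only if it is a linear birth and death process.
\end{cor}

\begin{cor}\label{cor:hawkes}
A stationary linear Hawkes process with positive baseline rate and kernel $g\ge0$, $0<\int_0^\infty g<1$, is reversible if and only if $g=b\mathbf 1_{(0,v)}$ a.e. for some $b,v>0$.
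\end{cor}

Earlier work has mostly established dualities for particular models. Aldous and Popovic \cite{AP05} reversed the critical birth and death process, and \cite{DFL15} reversed forests of splitting trees from a fixed time. For quadratic branching, Bi and Delmas \cite{BD16} reversed the process counting ancestors, and Abraham and Delmas \cite{AD17} lifted the symmetry to the Brownian tree itself. Reversed Galton--Watson processes are studied in \cite{Est75,KRS07}, where linear fractional laws play a special role. For populations with immigration, the sufficiency of (iii) belongs to the circle of ideas of insensitivity in queueing theory \cite{Kel79}.

Closer in spirit to Theorem~\ref{th:main}, Wolpert and Brown \cite{WB21} study which infinitely divisible integer-valued Markov processes are reversible. Our processes are not Markovian, so there is no equation of detailed balance to start from. The direction of time in Hawkes processes is examined numerically in \cite{CCM17}. Kresin, Tang, Baeumer and Wang \cite{KTBW26} prove irreversibility for broad classes of kernels by means of the bispectrum, and point to the uniform kernel as an exceptional one. Corollary~\ref{cor:hawkes} settles the question for all kernels.

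The proof of Theorem~\ref{th:examples} combines the depth-first order of \cite{GK97,Lam10} with the classical device of rooting a loop at its minimum \cite{Ver79,Lup13}. The relevance of Vervaat's transform to time reversal is already noted in \cite{DFL16}. The proof of Theorem~\ref{th:main} is of another kind. Under (i) each record has a forward and a backward genealogy, and we compare the two ways in which they explain a birth quickly followed by a death. Translation invariance makes the resulting identity smooth in time, however singular $P$ may be, and a Taylor expansion essentially solves it unless lifetimes are exponential near $0$. In that case records of population size at most two are not enough, and we use a quadratic identity obtained from size three.

\medskip

Section~\ref{sec:prelim} sets up the notation and the basic identity. Both theorems are proved in Section~\ref{sec:results}, and the corollaries in Section~\ref{sec:appl}. The proofs of three technical lemmas are postponed to Section~\ref{sec:proofs}.

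\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Basic notation}
A life is \emph{simple} if its ages at childbearing are distinct. Let $p_k(\der a_1,\dots,\der a_k,\der v)$ be the restriction of $P$ to simple lives with $k$ children, a measure on $\{0<a_1<\dots<a_k<v\}$. We write
\[
f:=p_0,\qquad F(\der s,\der t):=\der s\,f(\der t-s).
\]
For $\ell\in(0,\infty]$, we say that $P$ is \emph{flat below $\ell$} if there is $\beta\ge0$ such that
\begin{equation}\label{eq:flat}
p_k=\beta^k\,\der a_1\cdots\der a_k\,f(\der v)\quad\text{on }\{v<\ell\},\qquad k\ge0,
\end{equation}
and \emph{flat} if this holds with $\ell=\infty$. Statement (iii) means exactly that $P$ is flat and carried by simple lives. In that case $b=\beta$ and $P(V\in\der v)=\e^{\beta v}f(\der v)$.

Let $P_\sigma$ be the law of the record of a family founded at time $\sigma$, and let $M:=\int_\R P_\sigma\,\der\sigma$. Objects built from $\wh P$ carry a hat. The \emph{reflection} of a record changes $t$ into $-t$ and exchanges births and deaths. By Fubini's theorem, (i) is equivalent to
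\begin{equation}\label{Rv}
M\text{ is the image of }\wh M\text{ under reflection.}\tag{R}
\end{equation}
Under \eqref{Rv} we may also think of the record as produced by \emph{backward individuals}, with life law $\wh P$, who are born at its death times and die at its birth times. Each statement then has a \emph{mirror} statement, obtained by exchanging the two descriptions.

In the rest of this section we assume \eqref{S} and \eqref{Rv}. Records with one individual show that $f=\wh f$. A backward individual born at the first death of the record is childless. By \eqref{S}, this death can occur arbitrarily soon after the first birth. Hence
\begin{equation}\label{eq:short}
f((0,\varepsilon))>0\qquad\text{for every }\varepsilon>0 .
\end{equation}
So $0$ is an accumulation point of the support of $f$. From now on we use \eqref{S} only through \eqref{eq:short}, which is its own mirror.

\subsubsection*{Tilting}
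It is convenient to let $P$ and $\wh P$ be positive measures, finite on lives with bounded length and bounded number of children. The weight of a finite family is the product of the weights of its lives. Multiplying both $P$ and $\wh P$ by $z\e^{\kappa V}$, with $z>0$ and $\kappa\in\R$, multiplies the weight of a record with $n$ births $s_i$ and $n$ deaths $t_i$ by $z^n\exp(\kappa\sum t_i-\kappa\sum s_i)$. This \emph{tilting} preserves \eqref{Rv}, \eqref{eq:short} and flatness.

\subsubsection*{Pasts, futures and forms}
A \emph{block} is a birth $s$ followed by a death $t>s$. A record is \emph{thin} if its times are distinct and it consists of one birth, finitely many consecutive blocks, and one death. The population size then alternates between $1$ and $2$. Cutting a thin record when the size is $1$ gives a \emph{past} $(\sigma,s_1,t_1,\dots,s_m,t_m)$ and a \emph{future} $(s'_1,t'_1,\dots,s'_n,t'_n,\tau)$, with $m,n\ge0$.

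For each $m$, the pasts contained in $(-\infty,r)$ form an open subset of $\R^{2m+1}$. Let $\cL_r$ be the space of finite sums of $C^\infty$ functions with compact support in these open sets. Define $\cR_r$ likewise from the futures contained in $(r,\infty)$.

A \emph{form} is a linear functional on $\cL_0$ or on $\cR_0$, or a bilinear functional on $\cL_0\times\cR_0$, given by a distribution on each open set of tuples. The translate of a form $U$ by $t$ is denoted by $U_t$, and acts on $\cL_t$, $\cR_t$ or $\cL_t\times\cR_t$. Because test functions are smooth, \emph{$t\mapsto U_t(L,R)$ is $C^\infty$ wherever it is defined}, and similarly for linear forms. Its derivative at $0$ defines a form $U'$, and $\frac{\der}{\der t}U_t=(U')_t$.

Four forms will be used, all of which are locally finite measures.
\begin{itemize}
\item $\alpha_\sigma(R)$ is the integral of $R$, under $P_\sigma$, over the record deprived of its first birth. Records that are not thin contribute $0$.
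\item A \emph{pruned family} is a family in which one birth, other than that of the ancestor, is marked, and the corresponding child is omitted together with her descendants. The marked birth is part of the life of the mother but is not entered in the record. We give a pruned family the product of the weights of its remaining lives, and Lebesgue measure for the time of foundation. By translation invariance this measure disintegrates as $\der s\,X_s$, where $s$ is the time of the marked birth. We let $X_s(L,R)$ be the integral of $L(\text{past})R(\text{future})$, the record being cut at $s$.
\item $\omega_t(L)$ and $\wh X_t(L,R)$ are the mirrors of $\alpha_s(R)$ and $X_s(L,R)$.
\end{itemize}
We drop the index $0$. Notation such as $X_s(L,\der t)$ or $X_s(\der\sigma,R)$ stands for the restriction to futures made of a single death, or to pasts made of a single birth. For instance $\der s\,\alpha_s(\der t)=\omega_t(\der s)\,\der t=F(\der s,\der t)$.

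\subsubsection*{The two genealogies of a block}
Let $r<q$, $L\in\cL_r$ and $R\in\cR_q$. Consider under $M$ the thin records made of a past, weighted by $L$, then one block $r<s<t<q$, then a future, weighted by $R$. The only individual alive just before $s$ gives birth at $s$. Either the child dies at $t$, childless, and the mother produces the future, or the mother dies at $t$ and the child produces the future. The resulting measure in $(s,t)$ is therefore
\begin{equation}\label{eq:forward}
X_s(L,R)\,F(\der s,\der t)+\alpha_s(R)\,\der s\,X_s(L,\der t).
\end{equation}
By \eqref{Rv} it is equal to its mirror, which gives the basic identity
\begin{equation}\label{eq:block}
X_s(L,R)\,F+\alpha_s(R)\,\der s\,X_s(L,\der t)
=\wh X_t(L,R)\,F+\omega_t(L)\,\wh X_t(\der s,R)\,\der t .
\end{equation}

\subsubsection*{Residual lives}
A \emph{residual life} in $(r,q)$ is a tuple $r<s_1\le\dots\le s_k<t<q$, giving the remaining times at which an individual gives birth and the time of her death. If $\mu$ is a signed measure on residual lives, $\mu_k$ denotes its part with $k$ births. We write $\mu^\sharp$ for the measure on records obtained by founding an independent family at each $s_i$. Let $x_\sigma$ be the measure describing the life of an individual born at $\sigma$, viewed as a residual life. Then $\alpha_\sigma$ is the restriction of $x_\sigma^\sharp$ to futures.

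\section{Main results}\label{sec:results}

\subsection*{Reversible life laws}

We begin with the positive result, stated for general weights because the converse will need it in this form.

\begin{prop}\label{prop:loop}
Let $f$ be carried by $[v_0,\infty)$. Let $K\ge0$ be a bounded Borel function that vanishes on $(-\infty,0]$ and equals $\beta$ on $[v_0,\infty)\cap(0,\infty)$. Suppose that all lives are simple and that
\[
p_k=\beta^{k-1}K(v-a_k)\,\der a_1\cdots\der a_k\,f(\der v),\qquad k\ge1 .
\]
Then $M$ is invariant under reflection, and the measure it induces on sets of birth times is invariant under $t\mapsto-t$.
\end{prop}

\begin{proof}
Consider families with $n+1$ individuals. Number them in depth-first order, visiting the children of each mother from the last born to the first born, and let $(s_i,t_i)$ be the birth and death times of individual $i$. We discard the null set where two birth times coincide. If $i-1$ has children, then $i$ is her last child and $s_{i-1}<s_i<t_{i-1}$. Otherwise $i$ is an elder sister of $i-1$ or of an ancestor of $i-1$, and $s_i<s_{i-1}$.

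Conversely, every sequence of intervals $(s_i,t_i)$ with $s_0<s_i<t_{i-1}$ for $1\le i\le n$ comes from exactly one family. The mother of $i$ is the last $j<i$ such that $s_j<s_i$, and then $s_i\le s_{j+1}<t_j$, as required.

In the weight of the family, each $i\ge1$ brings the factor $K(t_{i-1}-s_i)$ if she is a last child, and the factor $\beta$ otherwise. In the second case $t_{i-1}-s_i>t_{i-1}-s_{i-1}\ge v_0$, so this factor is again $K(t_{i-1}-s_i)$. For the same reason $K(t_n-s_0)=\beta$. Hence $\beta$ times the weight of the family is the restriction to $\{s_0=\min_i s_i\}$ of
\[
\Lambda:=\prod_{i\in\mathbb Z/(n+1)\mathbb Z}K(t_{i-1}-s_i)\,F(\der s_i,\der t_i).
\]
Suppose $\beta>0$. Since $\Lambda$ is invariant under cyclic shifts, $M$ coincides on records with $n+1$ individuals with the image of $\Lambda/(\beta(n+1))$. Now $\Lambda$ is invariant under $(s_i,t_i)_i\mapsto(-t_{-i},-s_{-i})_i$, which proves the first claim. Integrating out the $t_i$ leaves $\prod_i G(s_{i+1}-s_i)\,\der s_i$, where $G(u)=\int K(v-u)f(\der v)$. This is invariant under $(s_i)_i\mapsto(-s_{-i})_i$, which proves the second claim. The case $\beta=0$ follows by letting $\beta\downarrow0$ at fixed $n$, with $K$ unchanged on $(0,v_0)$.
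\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:examples}]
Here $f(\der v)=\exp(-\int_0^vh)\,P(V\in\der v)$. Given $V=v$, a life with $k\ge1$ children, the last one at age $v-y$, has density $h(y)\exp(-\int_0^yh)\,b^{k-1}\e^{-b(v-y)}$. Since $h=b$ beyond $v$, Proposition~\ref{prop:loop} applies with $\beta=b$ and $K(y)=h(y)\exp\big(\int_y^\infty(h-b)\big)$ for $y>0$.
\end{proof}

\subsection*{Reduction to flatness}

Until the end of this section we assume \eqref{Rv} and \eqref{eq:short}. The first lemma says that thin records see every simple life.

\begin{lemma}\label{lem:inj}
Let $r<q\le\infty$, and let $\mu\neq0$ be a locally finite signed measure on simple residual lives in $(r,q)$. Let $k$ be the least index such that $\mu_k\ne0$. Then $\mu^\sharp$ does not vanish on futures with $k$ blocks contained in $(r,q)$.
\end{lemma}

\begin{proof}
See Section~\ref{sec:proofs}.
\end{proof}

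The measure $X_s(\der\sigma,\cdot)\,\der s$ is obtained by applying $\sharp$ to the residual life of an individual born at $\sigma$ whose first child is born at $s$. Also, \eqref{eq:flat} is equivalent to the recursion $p_{k+1}=\beta\,\der a_1\,p_k(\der a_2,\dots,\der a_{k+1},\der v)$. By Lemma~\ref{lem:inj}, $P$ is therefore flat below $\ell$, with parameter $\beta$, if and only if
\begin{equation}\label{eq:criterion}
X_s(\der\sigma,\cdot)=\beta\,\alpha_\sigma\,\der\sigma\qquad\text{on futures contained in }(s,\sigma+\ell).
\end{equation}

The next two lemmas dispose of multiple births.

\begin{lemma}\label{lem:twins}
Let $\ell\in(0,\infty]$. Suppose that $\wh P$ is flat below $\ell$, or that the lifetime has no atom on the simple backward lives shorter than $\ell$. Then $P$-almost every life shorter than $\ell$ is simple.
\end{lemma}

\begin{proof}
Consider backward families made of simple lives shorter than $\ell$. Of two distinct individuals, one is not an ancestor of the other. Changing her lifetime, or the age of her mother at her birth, moves her death without moving that of the other. So under either assumption almost none of these families has two simultaneous backward deaths.

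Suppose that non-simple forward lives shorter than $\ell$ have positive weight. Give such a life to the ancestor and make all her children childless. By \eqref{eq:short}, with positive weight these children die before their mother and at distinct times. The record then lasts less than $\ell$, has distinct death times and has two simultaneous births. A backward family producing it has simple lives and two simultaneous backward deaths, a contradiction.
\end{proof}

\begin{lemma}\label{lem:oneflat}
If $P$ or $\wh P$ is flat, then both are flat and carried by simple lives.
\end{lemma}

\begin{proof}
Suppose that $\wh P$ is flat, and let $P^\circ$ be its restriction to simple lives. By Lemma~\ref{lem:twins}, $P$ is carried by simple lives. Thin records involve only simple lives, so $\wh M=M^\circ$ on thin records. As $M^\circ$ is invariant under reflection by Proposition~\ref{prop:loop}, we get $M=M^\circ$ on thin records, that is, $\alpha=\alpha^\circ$. If $k$ were the least index with $p_k\neq p_k^\circ$, then $\alpha-\alpha^\circ$ would equal $(p_k-p_k^\circ)^\sharp$ on futures with $k$ blocks, contradicting Lemma~\ref{lem:inj}. So $P=P^\circ$. The mirror argument completes the proof.
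\end{proof}

\subsection*{The memoryless case}

If each $p_k$ has a constant density, then $M$ is invariant under reflection on thin records, whatever these constants are. The next result therefore has to use other records.

\begin{prop}\label{prop:memoryless}
Let $\ell\in(0,\infty]$. Suppose that $f$ is Lebesgue measure on $(0,\ell)$, and that $\alpha_\sigma(R)$ does not depend on $\sigma$ as long as $R$ is supported by futures contained in $(\sigma,\sigma+\ell)$. Then $P$ is flat below $\ell$.
\end{prop}

It rests on the following algebraic fact, in which $*$ is the convolution associated with the superposition of records.

\begin{lemma}\label{lem:square}
Let $x,y,w$ be signed measures on residual lives in a bounded interval $(r,q)$, finite for each number of births. Suppose that $f$ is Lebesgue measure on $(0,q-r)$ and that the childless part of $x$ is Lebesgue measure on $(r,q)$. If $y^\sharp*y^\sharp=x^\sharp*w^\sharp$ on records contained in $(r,q)$, then $y$ is a multiple of $x$.
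\end{lemma}

\begin{proof}
See Section~\ref{sec:proofs}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:memoryless}]
\emph{Step 1: lack of memory of individuals.} Let $0<r<q<\ell$. By Lemma~\ref{lem:inj}, the restriction of $x_\sigma$ to simple residual lives in $(r,q)$ is the same for all $\sigma\in(0,r)$. But $x_\sigma$ is also the translate by $\sigma$ of a fixed measure. So on simple lives shorter than $\ell$, neither the lifetime nor the age at first childbearing has an atom.

For backward individuals we claim that there are measures $\pi_k$ such that
\begin{equation}\label{eq:backdeath}
\wh p_k(\der a,\der v)=\pi_k(\der a)\,\der v\qquad\text{on }\{a_k<v<\ell\}.
\end{equation}
This holds for $k=0$, and we argue by induction. Read in backward time, the hypothesis says that in a thin record lasting less than $\ell$, the final death has constant density when the other times are fixed. Consider such records with $k+1$ individuals. The backward families in which the last individual to die has fewer than $k$ children contribute a measure with this property, by induction. Hence so do the remaining families, in which the ancestor has $k$ childless children and dies last. Their weight is $\wh p_k$ times Lebesgue measure for the deaths of the children. The last of these deaths can be arbitrarily close to $a_k$, and \eqref{eq:backdeath} follows.

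By Lemma~\ref{lem:twins} and its mirror, almost all lives shorter than $\ell$ are simple, in both directions.

\smallskip
\emph{Step 2: a quadratic identity.} Take consecutive disjoint compact intervals $J_0,J_1,J_2,J_3$ of positive length in $(0,r)$. We consider the records whose events before $r$ follow one of two patterns:
\begin{itemize}
\item[(A)] one birth in $J_0$, two births in $J_1$, one death in $J_2$;
\item[(B)] one birth in $J_0$, one birth in $J_1$, one death in $J_2$, one birth in $J_3$.
\end{itemize}
The other events are required to lie in $(r,q)$, but are otherwise arbitrary. Let $N_A$ and $N_B$ be the measures induced by $M$ on these other events.

In both patterns two backward individuals are alive at time $r$. One of them gives birth in $J_2$ to a childless individual, and then the three die. By \eqref{eq:backdeath}, the weight of the backward family is Lebesgue measure in these three death times, multiplied by a measure on the remaining data which is the same for both patterns. In (A) any of the three may be the one who dies in $J_0$. In (B) the one who dies in $J_3$ is neither the mother nor the child. Therefore
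\begin{equation}\label{eq:AB}
\frac{N_A}{3|J_0||J_1|^2}=\frac{N_B}{2|J_0||J_1||J_3|}.
\end{equation}

We now compute the same measures forward. Let $x$ be the measure of the residual life in $(r,q)$ of an individual born in $(0,r)$ who has no child before $r$. Let $y(\der s)$ be that of an individual whose only child before $r$ is born in $\der s$. By Step 1 neither depends on her own birth time, and $y(\der s)$ has no atom in $s$. Put $y:=y(J_1)$.

Every genealogy in which one of the two individuals alive at $r$ has had no child contributes a term $x^\sharp*w^\sharp$, where $w$ describes the residual life of the other. This covers all genealogies of (B), and all those of (A) but one. In the remaining one, the ancestor gives birth at $s_1\in J_1$, her daughter gives birth at $s_2\in J_1$, and the granddaughter dies in $J_2$. It contributes
\[
|J_0||J_2|\iint_{s_1<s_2}y(\der s_1)^\sharp*y(\der s_2)^\sharp=\tfrac12|J_0||J_2|\;y^\sharp*y^\sharp .
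\]
Hence \eqref{eq:AB} gives $y^\sharp*y^\sharp=x^\sharp*w^\sharp$ for some signed measure $w$.

\smallskip
\emph{Step 3: conclusion.} By Lemma~\ref{lem:square}, $y(J_1)=\lambda(J_1)\,x$ for some $\lambda(J_1)\ge0$. This number does not depend on $(r,q)$, because two admissible windows are contained in a third. It is additive in $J_1$ and invariant under translation, so $\lambda(J_1)=\beta|J_1|$ for a constant $\beta$. Letting $J_1$, $r$ and $q$ vary, we obtain $p_{k+1}=\beta\,\der a_1\,p_k$ on $\{v<\ell\}$.
\end{proof}

\subsection*{The general case}

We argue by contradiction. \emph{In this subsection we assume that neither $P$ nor $\wh P$ is flat.} This assumption is preserved by tilting, so its consequences also hold for tilted weights.

If $\alpha'=\kappa\alpha$, then $\e^{-\kappa\sigma}\alpha_\sigma(R)$ does not depend on $\sigma$. After tilting, Proposition~\ref{prop:memoryless} applies with $\ell=\infty$, and $P$ is flat. With the mirror argument, this shows that
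\begin{equation}\label{eq:indep}
\alpha'\notin\R\alpha,\qquad \omega'\notin\R\omega .
\end{equation}
Fix $L_0\in\cL_0$ and $R_0\in\cR_0$ with $\omega(L_0)=\alpha(R_0)=1$.

\begin{prop}\label{prop:decomp}
There are forms $\chi$, $\varphi$ and $C$, given by locally finite signed measures, such that
\[
X=C+\chi\otimes\alpha,\qquad \wh X=C+\omega\otimes\varphi,\qquad C'=0 .
\]
\end{prop}

\begin{proof}
Let $L\in\ker\omega$ and $R\in\ker\alpha$. For $s,t$ near $0$ put
\[
L^t:=L-\frac{\omega_t(L)}{\omega_t(L_0)}L_0,\qquad R^s:=R-\frac{\alpha_s(R)}{\alpha_s(R_0)}R_0,
\]
so that $\omega_t(L^t)=\alpha_s(R^s)=0$. Identity \eqref{eq:block} is bilinear and may be multiplied by continuous functions of $(s,t)$, so it applies to $(L^t,R^s)$. It shows that $(X_s-\wh X_t)(L^t,R^s)$ vanishes $F$-a.e. near the origin, hence on the support of $F$ by continuity. Take $s=0$. The smooth function
\[
\Delta(t):=(\wh X_t-X)(L^t,R)
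\]
vanishes at all small $t$ in the support of $f$. By \eqref{eq:short}, \emph{its whole Taylor series at $0$ vanishes}. We use the first four terms.

Note that a bilinear form $U$ which vanishes on $\ker\omega\times\ker\alpha$ can be written
\begin{equation}\label{eq:ranktwo}
U=U(\cdot,R_0)\otimes\alpha+\omega\otimes\big(U(L_0,\cdot)-U(L_0,R_0)\alpha\big).
\end{equation}
Since $\Delta(0)=0$, we get $X-\wh X=\chi\otimes\alpha-\omega\otimes\varphi$, where $\chi$ and $\varphi$ are signed measures. Put $C:=X-\chi\otimes\alpha=\wh X-\omega\otimes\varphi$. Then
\[
\Delta(t)=(C_t-C)(L^t,R)=\int_0^tC'_u(L^t,R)\,\der u .
\]
The term of order $1$ gives $C'(L,R)=0$. By \eqref{eq:ranktwo}, $C'=\chi^*\otimes\alpha+\omega\otimes\varphi^*$ for some forms $\chi^*,\varphi^*$. Uniformly for $0\le u\le t$,
\[
\alpha_u(R)=u\,\alpha'(R)+O(t^2),\qquad\omega_u(L^t)=(u-t)\,\omega'(L)+O(t^2).
\]
The term of order $2$ therefore gives $\chi^*(L)\alpha'(R)=\omega'(L)\varphi^*(R)$. By \eqref{eq:indep}, $\alpha'$ is not identically zero on $\ker\alpha$, nor is $\omega'$ on $\ker\omega$. So there is a constant $\gamma$ such that $\chi^*=\gamma\omega'$ on $\ker\omega$ and $\varphi^*=\gamma\alpha'$ on $\ker\alpha$. Thus
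\[
C'=\gamma\,(\omega\otimes\alpha)'+\gamma_1\,\omega\otimes\alpha
\]
for a constant $\gamma_1$. Replacing $(\chi,\varphi,C)$ by $(\chi+\gamma\omega,\ \varphi+\gamma\alpha,\ C-\gamma\,\omega\otimes\alpha)$, we may assume that $\gamma=0$. Then $\Delta(t)=-\frac16\gamma_1\omega'(L)\alpha'(R)\,t^3+O(t^4)$, whence $\gamma_1=0$.
\end{proof}

Since $C'=0$, the measures $C_t$ agree wherever two of them are defined. They form one translation invariant signed measure $C$ on the pairs made of a past and a later future. Disintegrating it with respect to one of the times, we find forms $c$ and $\wh c$ such that
\[
C(L,\der t)=c_t(L)\,\der t,\qquad C(\der s,R)=\wh c_s(R)\,\der s .
\]
Consequently
\[
\der s\,X_s(L,\der t)=c_t(L)\,\der s\,\der t+\chi_s(L)F,\qquad
\wh X_t(\der s,R)\,\der t=\wh c_s(R)\,\der s\,\der t+\varphi_t(R)F,
\]
and \eqref{eq:block} becomes
\begin{equation}\label{eq:reduced}
\alpha_s(R)\big[2\chi_s(L)F+c_t(L)\,\der s\,\der t\big]=\omega_t(L)\big[2\varphi_t(R)F+\wh c_s(R)\,\der s\,\der t\big].
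\end{equation}
In the coordinates $(s,t-s)$ both $F$ and $\der s\,\der t$ are product measures, and all the coefficients are continuous. So \eqref{eq:reduced} holds for each fixed $s$, as an identity between measures in $t$.

\begin{lemma}\label{lem:notprop}
We have $\wh c\notin\R\alpha$ and $c\notin\R\omega$.
\end{lemma}

\begin{proof}
Suppose that $\wh c=\beta\alpha$. Take $s=0$, $L=L_0$ and $R\in\ker\alpha$ in \eqref{eq:reduced}. Then $\varphi_t(R)f(\der t)=0$ near $0$, so $\varphi(R)=\varphi'(R)=0$ by \eqref{eq:short}. Thus $\varphi$ and $\varphi'$ are both multiples of $\alpha$, and \eqref{eq:indep} forces $\varphi=0$. With $R=R_0$ we now get, for small $t$,
\[
2\chi(L)\,f(\der t)=\big(\beta\omega_t(L)-c_t(L)\big)\der t .
\]
Let $L$ be a function of a single birth. Since $C(\der s,\der t)=\der s\,\wh c_s(\der t)=\beta F$, we have $c_t(L)=\beta\omega_t(L)$, and so $\chi(L)=0$. Hence $X_s(\der\sigma,R)=C(\der\sigma,R)=\beta\alpha_\sigma(R)\,\der\sigma$. By \eqref{eq:criterion}, $P$ is flat, contrary to our assumption. The second statement is the mirror of the first.
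\end{proof}

The remaining solutions of \eqref{eq:reduced} are exponential near $0$.

\begin{lemma}\label{lem:exceptional}
After a suitable tilting, $f$ is Lebesgue measure near $0$, and there is $\beta\in\R$ such that
\[
\wh c=\beta\alpha-2\varphi,\qquad c=\beta\omega-2\chi,\qquad\varphi'=0,\qquad\chi'=0 .
\]
\end{lemma}

\begin{proof}
See Section~\ref{sec:proofs}.
\end{proof}

We can now complete the proof of the main theorem.

\begin{proof}[Proof of Theorem~\ref{th:main}]
The implication (iii)$\Rightarrow$(ii) is contained in Theorem~\ref{th:examples}, and (ii)$\Rightarrow$(i) is trivial. Assume (i). By Lemma~\ref{lem:oneflat} it is enough to show that $P$ or $\wh P$ is flat. Suppose not, and tilt as in Lemma~\ref{lem:exceptional}. The forms $\varphi$ and $\chi$ are then translation invariant, and they are nonzero by Lemma~\ref{lem:notprop}.

On single deaths $\varphi$ is a multiple $\eta\,\der t$ of Lebesgue measure. Computing $C(\der s,\der t)$ from $c$ and from $\wh c$ shows that $\chi=\eta\,\der s$ on single births, with the same $\eta$. Hence $X_s(\der\sigma,\cdot)=Q_{\sigma,s}\,\der\sigma$, where
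\begin{equation}\label{eq:Q}
Q_{\sigma,s}:=\beta\alpha_\sigma-2\varphi+\eta\,\alpha_s .
\end{equation}
Apply \eqref{eq:forward} to a past made of a single birth. On futures made of a block $(s,t)$ followed by a future weighted by $R$, it gives
\begin{equation}\label{eq:rec}
\alpha_\sigma(\der s,\der t,R)=Q_{\sigma,s}(R)\,F(\der s,\der t)+\alpha_s(R)\,\der s\,Q_{\sigma,s}(\der t).
\end{equation}
Moreover \eqref{eq:reduced} simplifies to
\begin{equation}\label{eq:final}
\big(\chi(L)\alpha_s(R)-\omega_t(L)\varphi(R)\big)\,\big(F-\der s\,\der t\big)=0 .
\end{equation}
Let $(0,\ell)$ be the largest interval on which $f$ is Lebesgue measure.

\smallskip
\emph{Near futures.} The right-hand side of \eqref{eq:rec} depends on $\sigma$ only through the values of $\alpha_\sigma$ on futures with fewer blocks. By induction on the number of blocks, the hypothesis of Proposition~\ref{prop:memoryless} holds. So $P$ is flat below $\ell$, and in particular $\ell<\infty$. On futures contained in $(s,\sigma+\ell)$ we have $\alpha_\sigma=\alpha_s$, and $Q_{\sigma,s}$ is a multiple of $\alpha_s$ by \eqref{eq:criterion}. By \eqref{eq:Q}, so is $\varphi$. Reading the constants on single deaths, we obtain
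\begin{equation}\label{eq:near}
\varphi=\eta\,\alpha_s,\qquad Q_{\sigma,s}=(\beta-\eta)\,\alpha_s\qquad\text{on futures contained in }(s,\sigma+\ell).
\end{equation}

\emph{Distant futures.} The point $\ell$ belongs to the support of $f(\der t)-\der t$. So \eqref{eq:final} gives $\chi\otimes\alpha=\omega_\ell\otimes\varphi$ on $\cL_0\times\cR_\ell$. Since $\chi\ne0$, there is $\theta\in\R$ such that
\begin{equation}\label{eq:far}
\alpha_\sigma=\theta\varphi\qquad\text{on }\cR_{\sigma+\ell}.
\end{equation}
For $\sigma<s-\ell$, equation \eqref{eq:rec} now reads
\begin{equation}\label{eq:recfar}
\theta\,\varphi(\der s,\der t,R)=Q(R)\,F+\alpha_s(R)\,\der s\,Q(\der t),\qquad Q=(\beta\theta-2)\varphi+\eta\,\alpha_s .
\end{equation}

Suppose that $\eta=0$. Then $\varphi$ vanishes on single deaths, and \eqref{eq:recfar} reduces to $\theta\varphi(\der s,\der t,R)=(\beta\theta-2)\varphi(R)F$. This gives $\varphi=0$, directly if $\theta=0$ and by induction on the number of blocks otherwise. Hence $\eta\neq0$.

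Now evaluate \eqref{eq:recfar} on futures $(s,t,\tau)$ confined to a short interval. By \eqref{eq:near} the right-hand side has density $2\eta(\beta\theta-1)$. By \eqref{eq:near} and \eqref{eq:rec}, used with $\sigma$ just before this interval, the left-hand side has density $2\theta\eta(\beta-\eta)$. Equating the two gives $\theta\eta=1$. By \eqref{eq:far}, $f$ is then Lebesgue measure on $(\ell,\infty)$ as well. By the definition of $\ell$, it must have an atom at $\ell$.

Finally, $Q_{\sigma,s}(\der t)\,\der s$ is the weight of the life of an individual born at $\sigma$, with an only child born at $s$, who dies at $t$. By \eqref{eq:Q} it gives the nonzero mass $\eta f(\{\ell\})\,\der s$ to $\{t=s+\ell\}$. With weight $f(\{\ell\})$ the child is childless and also dies at $s+\ell$. So $M$ charges the records that end with two simultaneous deaths. This contradicts \eqref{Rv}, because a backward family starts with a single individual.
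\end{proof}

\section{Applications}\label{sec:appl}

We use two standard facts on point processes \cite[Sections 10.2 and 12.3]{DVJ08}. If a point process is the superposition of a Poisson process of nonempty configurations, then its law determines the intensity measure of that Poisson process. Also, a stationary Poisson cluster process with finite clusters is ergodic.

\subsection{Populations with immigration}

\begin{proof}[Proof of Corollary~\ref{cor:imm}]
Let $\nu$ be the immigration rate. The record of the population is a point process on $\R\times\{\text{birth},\text{death}\}$. It is the superposition of a Poisson process of finite records with intensity $\nu M$. Its reversal is thus a population with immigration rate $\wh\nu$ and life law $\wh P$ if and only if $\nu M$ is the reflection of $\wh\nu\wh M$. Counting families per unit time gives $\nu=\wh\nu$, so this is \eqref{Rv}, and Theorem~\ref{th:main} applies. If (iii) fails, the record and its reversal have distinct ergodic laws, which are therefore mutually singular.
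\end{proof}

Outside the case of splitting trees, a single infinite trajectory thus a.s. reveals the direction of time. This applies for instance to any branching epidemic with immigration satisfying \eqref{S} in which infectivity varies with the time since infection.

\subsection{Bellman--Harris processes}

\begin{proof}[Proof of Corollary~\ref{cor:BH}]
A linear birth and death process is the population size of a splitting tree with exponential lifetimes, so it is reversible. Conversely, identify each mother with one of her children, as in the introduction. The resulting life law satisfies \eqref{S}, its lifetime has no atom, and its ages at childbearing have no fixed atom. So if $Z$ is reversible, (iii) holds, with $b>0$. There are no twins, so the original individuals have at most two children.

Let $H$ be the time of the first jump of $Z$. By (iii),
\[
P(H\in\der t,\ \text{down})=\e^{-bt}P(V\in\der t),\qquad P(H\in\der t,\ \text{up})=b\,\e^{-bt}P(V>t)\,\der t .
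\]
In a Bellman--Harris process $H$ is independent of the sign of the jump. Hence $V$ has constant hazard rate, and $H$ is exponential, with rate $\lambda$ say. Let $\rho$ be the probability of having exactly one child and let $\Phi$ be the Laplace transform of the original lifetime. Since $H$ is a geometric sum of original lifetimes,
\[
\frac{(1-\rho)\Phi(u)}{1-\rho\,\Phi(u)}=\frac{\lambda}{\lambda+u},\qquad\text{that is,}\qquad\Phi(u)=\frac{\lambda}{\lambda+(1-\rho)u}.
\]
So the original lifetimes are exponential.
\end{proof}

\subsection{Hawkes processes}

By \cite{HO74}, the stationary Hawkes process with kernel $g$ is a Poisson cluster process. Its clusters are the birth times of families in which each individual gives birth according to a Poisson process with intensity $g(a)\,\der a$. It is therefore reversible if and only if the intensity measure of its clusters is invariant under $t\mapsto-t$.

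\begin{proof}[Proof of Corollary~\ref{cor:hawkes}]
If $g=b\mathbf 1_{(0,v)}$, a cluster is the set of birth times of a splitting tree with constant lifetime $v$, and the last assertion of Theorem~\ref{th:examples} applies.

Conversely, clusters of three points with successive gaps $a,a'$ have density proportional to $g(a)\big(g(a')+g(a+a')\big)$. Reversibility makes it symmetric, so
\[
g(a+a')\big(g(a)-g(a')\big)=0\qquad\text{for a.e. }(a,a').
\]
Hence for almost every $u$ with $g(u)>0$, we have $g(a)=g(u-a)$ for a.e. $a\in(0,u)$. By continuity of translations in $L^1$, this holds for every $u$ in the support $\Sigma$ of $g(u)\,\der u$. If $u<u'$ are both in $\Sigma$, composing the two symmetries gives $g(a+u'-u)=g(a)$ for a.e. $a\in(0,u)$. Since $\Sigma$ has no isolated point, $g$ has arbitrarily small periods on each compact subinterval of $(0,\sup\Sigma)$. It is therefore a.e. constant on $(0,\sup\Sigma)$, and $\sup\Sigma<\infty$ because $g$ is integrable.
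\end{proof}

\section{Remaining proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:inj}]
The case $k=0$ is trivial. Let $k\ge1$, and suppose that $\mu^\sharp$ vanishes on futures $(s_1,t_1,\dots,s_k,t_k,\tau)$ contained in $(r,q)$. Only $\mu_k$ contributes to these futures, and all $k$ children are childless. For $i<k$ the $i$-th child dies at $t_i$, since the mother must survive until $s_k$. The mother and the last child die at $t_k$ and $\tau$, in either order.

Let $G$ be a continuous function with compact support in $\{r<s_1<\dots<s_k<q-\delta\}$, where $\delta>0$. For $A$ relatively compact in $(0,\delta)$, set
\[
\nu(A):=\int G(s_1,\dots,s_k)\,\mathbf 1_{\{t-s_k\in A\}}\,\mu_k(\der s,\der t).
\]
Integrate $G$ against $\mu^\sharp$ on the event that $t_i-s_i<\varepsilon$ for all $i<k$, with $\varepsilon$ smaller than the gaps $s_{i+1}-s_i$ on the support of $G$. This produces the positive factor $f((0,\varepsilon))^{k-1}$. It follows that $\nu\otimes f+f\otimes\nu$ vanishes above the diagonal of $(0,\delta)^2$, and so also below it. In other words,
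\[
\nu(A)f(A')+\nu(A')f(A)=0\qquad\text{whenever }A\cap A'=\emptyset .
\]
By \eqref{eq:short} there are three disjoint sets of positive $f$-measure arbitrarily close to $0$. The three ratios $\nu/f$ of these sets are pairwise opposite, so they vanish. Taking one of these sets for $A'$ shows that $\nu=0$ on $(0,\delta)$. As $G$ and $\delta$ are arbitrary, $\mu_k=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:square}]
For a bounded Borel function $u$ with compact support in $(r,q)$ and a bounded Borel function $D$ on $(r,q)$, put
\[
\mu_k(u,D):=\int u(s_1)\cdots u(s_k)\,D(t)\,\mu_k(\der s,\der t).
\]
These numbers determine $\mu_k$, by polarization. Suppose that $\inf D>0$. Integrate against $\mu^\sharp$, over records contained in $(r,q)$, the product of $D(t)$ over the deaths and of $z\,u(s)/\int_s^qD$ over the births, where $z$ is a formal variable. A childless individual born at $s$ then contributes exactly $z\,u(s)$. So if $\mu_j=0$ for $j<k$, the resulting power series in $z$ is $\mu_k(u,D)z^k+O(z^{k+1})$. Convolution of measures corresponds to multiplication of these series.

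Let $\lambda\in\R$ and $\zeta:=y-\lambda x$. Then $\zeta^\sharp*\zeta^\sharp=x^\sharp*\widetilde w^\sharp$, with $\widetilde w=w-2\lambda y+\lambda^2x$. Suppose that $\zeta\ne0$, and let $k$ be the least index with $\zeta_k\neq0$. The series of $x^\sharp$ has constant term $\int_r^qD>0$. Comparing coefficients, we find successively that $\widetilde w_j=0$ for $j<2k$, and then that
\[
\zeta_k(u,D)^2=\Big(\int_r^qD\Big)\,\widetilde w_{2k}(u,D).
\]
Both sides are polynomial in $D$, so this holds for all bounded $D$. The linear functional $\zeta_k(u,\cdot)$ thus vanishes whenever $\int_r^qD=0$, and hence $\zeta_k(u,D)=\varrho(u)\int_r^qD$ for some number $\varrho(u)$.

If $k\ge1$, take for $D$ the indicator of an interval $(r,r+\varepsilon)$ lying to the left of the support of $u$. Nobody gives birth after her death, so $\zeta_k(u,D)=0$. Then $\varrho(u)=0$ for all $u$, contradicting $\zeta_k\ne0$.

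We have shown that, for every $\lambda$, either $y-\lambda x=0$, or its childless part is a nonzero multiple of Lebesgue measure. With $\lambda=0$ we see that the childless part of $y$ is $\lambda_0$ times Lebesgue measure, for some $\lambda_0\in\R$. With $\lambda=\lambda_0$ we conclude that $y=\lambda_0x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exceptional}]
By Lemma~\ref{lem:notprop} there is $R_1\in\ker\alpha$ with $\wh c(R_1)\neq0$. Taking $s=0$, $L=L_0$ and $R=R_1$ in \eqref{eq:reduced} gives, for small $t>0$,
\begin{equation}\label{eq:fdens}
2\varphi_t(R_1)\,f(\der t)=-\wh c(R_1)\,\der t .
\end{equation}
If $\varphi(R_1)$ were $0$, then $\varphi_t(R_1)=O(t)$ and $f$ would have infinite mass near $0$. So $\varphi(R_1)\ne0$. Near $0$ the measure $f$ therefore has a density, still denoted by $f$, which is smooth up to $0$ and satisfies $f(0)>0$. We tilt so that $f(0)=1$ and $f'(0)=0$. From now on all objects, including $L_0$, $R_0$ and $R_1$, are those of the tilted weights, for which \eqref{eq:indep}, \eqref{eq:reduced} and \eqref{eq:fdens} also hold.

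Put $m(t):=2f(t)\varphi_t(R_0)+\wh c(R_0)$. Use \eqref{eq:reduced} at $s=0$, first with $R=R_0$ and then with $L=L_0$. For all $L$ and $R$, and all $t\ge0$ small enough depending on them, we get
\begin{align}
2f(t)\chi(L)+c_t(L)&=m(t)\,\omega_t(L),\label{eq:a}\\
2f(t)\varphi_t(R)+\wh c(R)&=m(t)\,\alpha(R).\label{eq:b}
\end{align}
Differentiating \eqref{eq:b} once and twice at $0$ yields
\begin{equation}\label{eq:system}
2\varphi'=m'(0)\,\alpha,\qquad m'(0)\,\alpha'+2f''(0)\,\varphi=m''(0)\,\alpha .
\end{equation}

Suppose that $m'(0)\neq0$. Then $f''(0)\ne0$, by \eqref{eq:indep}. Moreover \eqref{eq:system} is a linear differential system with constant coefficients for $(\alpha_t,\varphi_t)$. So $t\mapsto\varphi_t(R_1)$ is an exponential polynomial, and so is $f$, which is the restriction of $\alpha$ to single deaths. By \eqref{eq:fdens} their product is a nonzero constant. Thus $f$ extends to an entire function of exponential type without zeros, which must be $f(0)\e^{\kappa t}$ for some $\kappa$. Since $f'(0)=0$, this function is constant, contradicting $f''(0)\neq0$.

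Hence $m'(0)=0$ and $\varphi'=0$, and \eqref{eq:fdens} shows that $f=1$ near $0$. Put $\beta:=m(0)$. At $t=0$, equations \eqref{eq:a} and \eqref{eq:b} give $c=\beta\omega-2\chi$ and $\wh c=\beta\alpha-2\varphi$. The first of these implies $c'=\beta\omega'-2\chi'$, whereas differentiating \eqref{eq:a} at $0$ gives $c'=\beta\omega'$. Therefore $\chi'=0$.
\end{proof}

\end{document}
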